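\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{cit}[theorem]{Citation}
\newtheorem{observation}[theorem]{Observation}

\newtheorem*{main:res}{Theorem~\ref{thrm:residual}}
\newtheorem*{main:cor}{Corollary~\ref{cor:not_res_PL}}
\newtheorem*{main:der}{Theorem~\ref{thrm:derived}}
\newtheorem*{main:sub}{Theorem~\ref{thrm:subgroup}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\I}{^{-1}}
\newcommand{\eps}{\varepsilon}
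\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\PC}{PC}
\DeclareMathOperator{\Diff}{Diff}

\numberwithin{equation}{section}

\begin{document}

\title{On quotients and subgroups of diagram groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer three questions about diagram groups in the negative. Our main result is that there is a diagram group $G$ of type $\F_\infty$ that is not residually $\PL_+([0,1])$. In fact, one explicit non-trivial element of $G$ is killed by every action on the interval by increasing piecewise $C^1$ diffeomorphisms. We also prove that the derived subgroup of $G$ is not a diagram group, and that Thompson's group $F$ has a subgroup of type $\F_\infty$ that is not a diagram group.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

Diagram groups are groups of planar diagrams over semigroup presentations. Their theory was developed by Kilibarda \cite{kilibarda97} and by Guba and Sapir \cite{guba97}. The class includes free groups, $\Z\wr\Z$, many right-angled Artin groups and Thompson's group $F$, and a good part of the theory says that an arbitrary diagram group behaves like $F$. For example, every diagram group is bi-orderable \cite{guba06order}, has free abelian integral homology \cite{guba06homology}, and acts freely on a CAT(0) cube complex \cite{farley03}.

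One link with $F$ is quite direct. By reading each cell of a diagram as a piecewise linear map, one obtains many homomorphisms from a diagram group to the group $\PL_+([0,1])$ of increasing piecewise linear homeomorphisms of the interval. These cannot always be injective, since $\PL_+([0,1])$ has no non-abelian free subgroups \cite{brin85}. However, $F$ satisfies no law \cite{brin85}, so free groups are at least residually $F$. (A group is \emph{residually} $H$ if each of its non-trivial elements survives under some homomorphism to $H$.) Moreover, every countable diagram group embeds in a semidirect product of a right-angled Artin group with $F$ \cite{guba06order}. This leads to the first of the following questions. To our knowledge all three go back to Guba and Sapir, and they are listed as open in Genevois' survey \cite[Section~6]{genevois22}.

\begin{enumerate}
 \item Is every diagram group residually $\PL_+([0,1])$?
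 \item Is the derived subgroup of a diagram group always a diagram group?
 \item Is every subgroup of $F$ a diagram group?
\end{enumerate}

We show that all three answers are no. Let $G$ be the diagram group, with base word $x$, of the presentation
$$\langle x,y,z\mid x=x^2,\ x=y,\ y=z,\ z=x\rangle\text{.}$$
This group is of type $\F_\infty$, so in particular it is finitely presented. Write $\PC^1_+([0,1])$ for the group of increasing piecewise $C^1$ diffeomorphisms of $[0,1]$ with finitely many pieces. Our main result is:

\begin{main:res}
 There is a non-trivial element of $G$ that lies in the kernel of every homomorphism $G\to\PC^1_+([0,1])$.
\end{main:res}

This settles the first question, along with its smooth analogue:

\begin{main:cor}
 The diagram group $G$ is not residually $\PL_+([0,1])$, not residually $F$, and not residually $\Diff^1_+([0,1])$.
\end{main:cor}

The regularity cannot be lowered to bi-Lipschitz, since $G$ has a faithful bi-Lipschitz action on the interval (Remark~\ref{rmk:sharp}).

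The closest earlier result that we know is due to Kim, Koberda and Rivas \cite{kim21}, who proved that the diagram group $F*\Z$ has no faithful $C^1$ action on $[0,1]$. That says that each action has a kernel, whereas here we need all the kernels to share an element. Our element is one of the known laws with constants for groups of increasing homeomorphisms (see \cite{zarzycki10} for such laws in $F$). This law requires the supports of two constants to be disjoint intervals, which an arbitrary action need not respect. We use commutation relations in $G$ to cut any given action into pieces on which the law does apply. Along the way we describe how the subgroups of $F$ with small support can act. The description is close to the theorem of Brum, Matte Bon, Rivas and Triestino \cite{brum21} that a faithful $C^1$ action of $F$ on $[0,1]$ with no interior fixed point is semi-conjugate to the standard one. We prove what we need directly, by a variant of Thurston's stability argument \cite{thurston74}.

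For the other two questions, recall that Guba and Sapir already found a subgroup of a diagram group that is not a diagram group \cite{guba99}. From their description of centralizers we extract an obstruction that applies to derived subgroups and to subgroups of $F$.

\begin{main:der}
 The derived subgroup $[G,G]$ is not isomorphic to a diagram group.
\end{main:der}

\begin{main:sub}
 Thompson's group $F$ has a subgroup of type $\F_\infty$ that is not isomorphic to a diagram group.
\end{main:sub}

Section~\ref{sec:background} collects background and the basic properties of $G$. Theorem~\ref{thrm:residual} is proved in Section~\ref{sec:actions}. Section~\ref{sec:subgroups}, which is independent of Section~\ref{sec:actions}, contains the obstruction and the proofs of Theorems~\ref{thrm:derived} and~\ref{thrm:subgroup}.

\section{Diagram groups}\label{sec:background}

Here we fix notation for diagrams and for $F$, and then introduce $G$. Groups act on the left, and $[g,h]=ghg\I h\I$.

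\subsection{Definitions}\label{sec:definitions}

Our reference is \cite{guba97}. Let $\cP$ be a semigroup presentation and $u$ a non-empty word. A \emph{diagram} is a plane labeled graph, considered up to isotopy, that is built as follows. Start with a directed path labeled $u$, the \emph{top path}. Then repeatedly attach a \emph{cell} below the current bottom path, replacing a subpath labeled by one side of a relation with a new path labeled by the other side. If the final bottom path is labeled $v$, we have a \emph{$(u,v)$-diagram}. It is \emph{spherical} if $u=v$. The \emph{trivial} diagram $\eps(u)$ has no cells.

We write $\Delta\circ\Delta'$ for $\Delta$ stacked on top of $\Delta'$, when the labels match, and $\Delta\I$ for the mirror image of $\Delta$ in a horizontal line. The \emph{sum} $\Delta+\Delta'$ is obtained by identifying the rightmost vertex of $\Delta$ with the leftmost vertex of $\Delta'$. Stacking two sums can be done summand by summand.

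A \emph{dipole} is a pair of cells that are mirror images of each other, such that the bottom path of the first is the top path of the second. Diagrams are \emph{equivalent} if they differ by inserting and removing dipoles. Each class contains a unique \emph{reduced} diagram, meaning one with no dipoles. The classes form a groupoid under $\circ$, and the \emph{diagram group} $D(\cP,u)$ consists of the classes of $(u,u)$-diagrams. A sum of reduced diagrams is reduced, so $+$ embeds $D(\cP,u)\times D(\cP,v)$ in $D(\cP,uv)$.

\subsection{Thompson's group $F$}\label{sec:F}

The group $F$ consists of the elements of $\PL_+([0,1])$ with dyadic breakpoints and with slopes that are powers of $2$. It is also the diagram group $D(\langle x\mid x=x^2\rangle,x)$. Indeed, a finite rooted binary tree $T$ with $n$ leaves gives an $(x,x^n)$-diagram, which we again call $T$. It also gives a subdivision of $[0,1]$ into $n$ \emph{standard} intervals, that is, intervals of the form $[k/2^m,(k+1)/2^m]$, and we identify these with the leaves. The diagram $T\circ U\I$ corresponds to the map sending the leaves of $U$ affinely onto those of $T$.

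A \emph{dyadic interval} is a non-degenerate closed subinterval of $[0,1]$ with dyadic endpoints. It is \emph{interior} if it lies in $(0,1)$. For intervals $K$ and $K'$, the notation $K<K'$ means that every point of $K$ is less than every point of $K'$. For a dyadic interval $K$, let $F_K$ be the group of elements of $F$ that are the identity outside $K$, and set
$$S=[F,F] \quad\text{and}\quad S_K=[F_K,F_K]\text{.}$$
We will use the following standard facts, for which see \cite[Section~4]{cannon96}.

\begin{itemize}
 \item Each $F_K$ is isomorphic to $F$, and so is finitely generated.
 \item The groups $S$ and $S_K$ are simple and non-abelian.
 \item The group $S$ consists of the elements that are the identity near $0$ and $1$. Hence it is the directed union of the $S_K$ with $K$ interior.
 \item For each $k$, the group $S$ is transitive on increasing $k$-tuples of dyadic rationals in $(0,1)$.
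\end{itemize}

Note also that $fS_Kf\I=S_{f(K)}$ for all $f\in F$.

\subsection{The group $G$}\label{sec:G}

Set
$$G=D(\langle x,y,z\mid x=x^2,\ x=y,\ y=z,\ z=x\rangle,x)\text{.}$$
Farley proved that every diagram group over a finite presentation of a finite semigroup is of type $\F_\infty$ \cite{farley03}. Our presentation defines the semigroup with one element, so $G$ is of type $\F_\infty$.

The diagrams that use only the first relation form a copy of $F$ in $G$. Let $\tau\in G$ be the diagram with three cells that rewrites $x\to y\to z\to x$. Counting the cells $x\to y$ with sign $+1$ and the cells $y\to x$ with sign $-1$ gives a homomorphism $\nu\colon G\to\Z$, with $\nu(F)=0$ and $\nu(\tau)=1$.

\begin{lemma}\label{lem:free_product}
 Any diagram obtained by alternately stacking non-trivial reduced diagrams from $F$ and non-zero powers of $\tau$ is reduced. In particular $\langle F,\tau\rangle=F*\langle\tau\rangle$.
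\end{lemma}

\begin{proof}
 The two cells of a dipole share an edge and come from the same relation. Consecutive cells in a power of $\tau$ come from different relations, so no single factor contains a dipole. Adjacent factors use disjoint sets of relations. Factors that are not adjacent share no edge, since the top edge and the bottom edge of each factor between them are different.
\end{proof}

Just as $F$ has a copy of itself in each standard interval, so does $G$.

\begin{definition}[Local copies]\label{def:local}
 Let $J$ be a standard interval. Choose a tree $T$ with $n$ leaves whose $k$th leaf is $J$. For $g\in G$, set
 $$g_J=T\circ\big(\eps(x^{k-1})+g+\eps(x^{n-k})\big)\circ T\I\text{,}$$
 omitting any empty summand, and let $G_J=\{g_J\mid g\in G\}$. Adding a caret to $T$ at a leaf other than $J$ only inserts a dipole. Any two choices of $T$ can be made equal by such additions, so $g_J$ does not depend on $T$.
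\end{definition}

\begin{observation}\label{obs:local}
 Let $J$ and $J'$ be standard intervals.
 \begin{enumerate}
  \item The map $g\mapsto g_J$ is an injective homomorphism $G\to G$. It takes $F$ onto $F_J$, and $\nu(g_J)=\nu(g)$.
  \item If $J$ and $J'$ have disjoint interiors, then $G_J$ and $G_{J'}$ commute.
  \item If $J$ and $J'$ are both interior, then $g_J$ and $g_{J'}$ are conjugate in $G$ for every $g$.
 \end{enumerate}
\end{observation}

\begin{proof}
 The first part is clear from the definition. For the second, use one tree that has both $J$ and $J'$ as leaves. For the third, note that any tree with $J$ as a leaf has further leaves on both sides of $J$, and the same holds for $J'$. After adding carets, we get trees $T$ and $T'$ with $n$ leaves each, whose $k$th leaves are $J$ and $J'$. Then $T'\circ T\I$ conjugates $g_J$ to $g_{J'}$.
\end{proof}

\section{Actions on the interval}\label{sec:actions}

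An increasing homeomorphism $h$ of $[0,1]$ belongs to $\PC^1_+([0,1])$ if there is a subdivision $0=p_0<\cdots<p_r=1$ such that each restriction of $h$ to $[p_{i-1},p_i]$ is $C^1$ with nowhere vanishing derivative. These maps form a group. The goal of this section is:

\begin{theorem}\label{thrm:residual}
 There is a non-trivial element of $G$ that lies in the kernel of every homomorphism $G\to\PC^1_+([0,1])$.
\end{theorem}

Since $\PC^1_+([0,1])$ contains $\PL_+([0,1])$, $F$ and $\Diff^1_+([0,1])$, we get at once:

\begin{corollary}\label{cor:not_res_PL}
 The diagram group $G$ is not residually $\PL_+([0,1])$, not residually $F$, and not residually $\Diff^1_+([0,1])$. \qed
\end{corollary}

The element is easy to write down. Fix the interior standard intervals
$$K_-=[\tfrac1{16},\tfrac18],\quad J=[\tfrac14,\tfrac12],\quad K_+=[\tfrac34,\tfrac78],\quad I=[\tfrac14,\tfrac5{16}],\quad I'=[\tfrac7{16},\tfrac12]\text{.}$$
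All that matters is that $K_-<J<K_+$, and that $I<I'$ both lie in $J$. Choose non-trivial elements $a\in S_I$ and $b\in S_{I'}$, let $t=\tau_J$, and define
\begin{equation}\label{eq:w}
 w=\big[\,[tat\I,b]\,,\,[tbt\I,a]\,\big]\text{.}
\end{equation}
Note that $a$, $b$, $t$ and $w$ all lie in $G_J$.

\begin{lemma}\label{lem:w_nontrivial}
 The element $w$ is non-trivial.
\end{lemma}

\begin{proof}
 By Lemma~\ref{lem:free_product} and Observation~\ref{obs:local}(1) we have $\langle F_J,t\rangle=F_J*\langle t\rangle$. Hence $F_J$ and $tF_Jt\I$ generate their free product. Write $\bar a=tat\I$ and $\bar b=tbt\I$. The products of the two inner commutators in~\eqref{eq:w}, in the two orders, are
 $$\bar a\,b\,\bar a\I b\I\,\bar b\,a\,\bar b\I a\I \quad\text{and}\quad \bar b\,a\,\bar b\I a\I\,\bar a\,b\,\bar a\I b\I\text{.}$$
 Both are in normal form in $F_J*tF_Jt\I$, and $\bar a\ne\bar b$, so they are different.
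\end{proof}

To see that $w$ is always killed we need some control over actions of $F$. Let $H$ be a group of increasing homeomorphisms of $[0,1]$. Its \emph{support} is the open set of points moved by some element of $H$, and its \emph{orbitals} are the components of the support. Each orbital is $H$-invariant. We will make repeated use of the following.

\begin{observation}\label{obs:orbitals}
 If $H$ is simple, then it acts faithfully on each of its orbitals. If $H$ has finitely many orbitals, then each of them is preserved by every increasing homeomorphism that normalizes $H$.
\end{observation}

\begin{proof}
 The kernel of the action on an orbital is a proper normal subgroup. An increasing homeomorphism normalizing $H$ permutes the orbitals and preserves their order.
\end{proof}

The next lemma is the only place where regularity is used. Its proof compares displacements in the manner of Thurston \cite{thurston74}.

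\begin{lemma}[Finitely many orbitals]\label{lem:finite}
 A non-abelian simple subgroup $H$ of $\PC^1_+([0,1])$ has only finitely many orbitals.
\end{lemma}

\begin{proof}
 Suppose $O_1,O_2,\dots$ are distinct orbitals. They are disjoint, so their lengths tend to $0$. Let $h\in H$. For all large $n$, the closure of $O_n$ lies in one of the finitely many closed intervals on which $h$ is $C^1$. For such $n$, set
 $$\|h\|_n=\sup_{p\in O_n}|h(p)-p| \quad\text{and}\quad \eta_n(h)=\sup_{p\in O_n}|h'(p)-1|\text{.}$$
 Since $h$ fixes the endpoints of $O_n$, its derivative equals $1$ somewhere in $O_n$. Uniform continuity of $h'$ on each piece then gives $\eta_n(h)\to0$.

 Clearly $\|h\I\|_n=\|h\|_n$ and $\|gh\|_n\le\|g\|_n+\|h\|_n$. We claim that for $g,h\in H$ and large $n$ we also have
 \begin{align}
  \|ghg\I\|_n&\le(1+\eta_n(g))\|h\|_n\text{,}\label{eq:conj}\\
  \|[g,h]\|_n&\le\eta_n(g)\|h\|_n+\eta_n(h)\|g\|_n\text{.}\label{eq:comm}
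 \end{align}
 The left side of~\eqref{eq:conj} is the supremum of $|g(h(p))-g(p)|$ over $p\in O_n$, so this is the mean value theorem. The left side of~\eqref{eq:comm} is the supremum of $|gh(p)-hg(p)|$. With $d_g(p)=g(p)-p$ we have
 $$gh(p)-hg(p)=\big(d_g(h(p))-d_g(p)\big)-\big(d_h(g(p))-d_h(p)\big)\text{,}$$
 and~\eqref{eq:comm} follows from the mean value theorem for $d_g$ and $d_h$.

 Now fix $1\ne c\in H$. By Observation~\ref{obs:orbitals}, $\|c\|_n>0$ for all $n$. Every $g\in H$ is a product of conjugates of $c^{\pm1}$, so~\eqref{eq:conj} shows that $\|g\|_n/\|c\|_n$ is bounded as $n\to\infty$. On the other hand, $c$ is a product of commutators $[g_1,h_1]\cdots[g_r,h_r]$ of elements of $H$. By~\eqref{eq:comm},
 $$1\le\sum_{i=1}^r\left(\eta_n(g_i)\frac{\|h_i\|_n}{\|c\|_n}+\eta_n(h_i)\frac{\|g_i\|_n}{\|c\|_n}\right)$$
 for all large $n$. The right side tends to $0$, a contradiction.
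\end{proof}

We also need a fact about commuting groups. It is a consequence of the standard theory of minimal sets and of H\"older's theorem, which says that a group acting freely on the line by increasing homeomorphisms is abelian (see \cite[Chapter~2]{navas11}). We include the argument.

\begin{lemma}[Commuting groups]\label{lem:commuting}
 Let $H$ and $Z$ be commuting groups of increasing homeomorphisms of an open interval $\Omega$. Suppose that $H$ is finitely generated and that $[H,H]$ has no global fixed point in $\Omega$. Then $[Z,Z]$ has a global fixed point in $\Omega$.
\end{lemma}

\begin{proof}
 Since $H$ has no global fixed point, every $H$-orbit accumulates at both ends of $\Omega$. Let $X$ be a finite symmetric generating set of $H$ containing $1$. Fix $p\in\Omega$, and let $C$ be the smallest closed interval containing $\{s(p)\mid s\in X\}$. Every orbit contains a point $q>\max C$ such that $s(q)\le\max C$ for some $s\in X$. Then $s(q)>s(p)$, so $s(q)\in C$. Thus every orbit meets the compact set $C$. By Zorn's lemma there is a minimal non-empty closed $H$-invariant subset $\Lambda$ of $\Omega$.

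 If $\Lambda$ were discrete, then it would be order-isomorphic to $\Z$, with $H$ acting by translations, and $[H,H]$ would fix it pointwise. So $\Lambda$ is not discrete, and by minimality it has no isolated points.

 We claim that every non-empty closed $H$-invariant set $\Lambda'$ contains $\Lambda$. It is enough to show that they meet. Let $q\in\Lambda'$, and suppose that $q$ lies in a component $(\alpha,\beta)$ of $\Omega\setminus\Lambda$. The orbit of $\alpha$ is dense in $\Lambda$, and $\alpha$ is not isolated in $\Lambda$. Hence there are $h_n\in H$ with $h_n(\alpha)<\alpha$ and $h_n(\alpha)\to\alpha$. The interval $(h_n(\alpha),h_n(\beta))$ misses $\Lambda$, so $h_n(\alpha)<h_n(q)<h_n(\beta)\le\alpha$. Therefore $h_n(q)\to\alpha$, and $\alpha\in\Lambda'$. This proves the claim.

 In particular $\Lambda$ is the only minimal set, so $Z$ preserves it. If $z\in Z$ has a fixed point in $\Omega$, then its fixed set is closed and $H$-invariant, so $z$ fixes $\Lambda$ pointwise. Define a new action of $Z$ on $\Omega$ by keeping the action on $\Lambda$ and extending it affinely over the components of $\Omega\setminus\Lambda$. An element with a fixed point for the new action fixes a point of $\Lambda$, hence all of $\Lambda$, and so acts trivially. By H\"older's theorem the image of $Z$ is abelian. Thus $[Z,Z]$ fixes $\Lambda$ pointwise.
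\end{proof}

We can now show that, in each orbital of $S$, the subgroups $S_K$ are laid out in the same way as the intervals $K$, up to a flip.

\begin{proposition}[Position of supports]\label{prop:position}
 Let $\rho\colon F\to\PC^1_+([0,1])$ be a homomorphism with $\rho(S)\ne1$, and let $O$ be an orbital of $\rho(S)$.
 \begin{enumerate}
  \item For each interior dyadic interval $K$, the group $\rho(S_K)$ has finitely many orbitals, and exactly one of them, say $O_K$, lies in $O$.
  \item Either $O_K<O_{K'}$ for all interior dyadic intervals $K<K'$, or else $O_{K'}<O_K$ for all of them.
 \end{enumerate}
\end{proposition}

\begin{proof}
 Since $S$ is simple, $\rho$ is injective on $S$. By Lemma~\ref{lem:finite}, each $\rho(S_K)$ has finitely many orbitals. The groups $S_K$ with $K$ interior are all conjugate, so the number of orbitals does not depend on $K$.

 Let $K\subseteq L$ be interior. Each orbital of $\rho(S_K)$ lies in an orbital of $\rho(S_L)$. The resulting map between the two sets of orbitals is onto, because $S_L$ acts faithfully on each of its orbitals. As the two sets have the same finite size, this map is a bijection.

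 Since $S$ acts faithfully on $O$, at least one orbital of $\rho(S_K)$ lies in $O$. Suppose that two do, and choose a compact interval in $O$ meeting both. It is covered by the supports of the groups $\rho(S_L)$ with $L\supseteq K$ interior, and these form a directed family of open sets. So it lies in a single orbital of some $\rho(S_L)$, which contradicts the bijection above. This proves (1). By uniqueness we have
 \begin{equation}\label{eq:equivariant}
  \rho(f)(O_K)=O_{f(K)}\quad\text{for all } f\in S\text{.}
 \end{equation}

 Now let $K<K'$, and suppose that $\Omega=O_K\cap O_{K'}$ is non-empty. The groups $S_K$ and $S_{K'}$ commute, so by Observation~\ref{obs:orbitals} both of them preserve $O_K$ and $O_{K'}$. Hence both fix the endpoints of $\Omega$, which forces $\Omega=O_K=O_{K'}$. The group $F_K$ normalizes $S_K$, so it preserves $\Omega$ too. Apply Lemma~\ref{lem:commuting} to the restrictions of $\rho(F_K)$ and $\rho(S_{K'})$ to $\Omega$. The first group is finitely generated, and its derived subgroup has no fixed point in $\Omega=O_K$. The second group is perfect, so the lemma gives it a fixed point in $\Omega=O_{K'}$. This is absurd.

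 Therefore $O_K$ and $O_{K'}$ are disjoint intervals whenever $K<K'$. Since $S$ is transitive on such pairs $(K,K')$, and $\rho(S)$ preserves the order, (2) follows from~\eqref{eq:equivariant}.
\end{proof}

The intervals $K_\pm$ now serve to keep $t$ from mixing up different orbitals.

\begin{proof}[Proof of Theorem~\ref{thrm:residual}]
 Let $\rho\colon G\to\PC^1_+([0,1])$ be a homomorphism. By Lemma~\ref{lem:w_nontrivial} it suffices to show that $\rho(w)=1$. If $\rho(S)=1$, then $\rho(a)=1$ and we are done. So assume that Proposition~\ref{prop:position} applies to $\rho|_F$.

 Let $O$ be an orbital of $\rho(S)$, and let $\widehat O\subseteq O$ be the open interval between $O_{K_-}$ and $O_{K_+}$. Since $K_-<I<I'<K_+$, the proposition shows that $O_I$ and $O_{I'}$ are disjoint subintervals of $\widehat O$. By Observation~\ref{obs:local}(2), $G_J$ commutes with $S_{K_-}$ and $S_{K_+}$. By Observation~\ref{obs:orbitals}, $\rho(G_J)$ then preserves $O_{K_-}$ and $O_{K_+}$. Hence it preserves $\widehat O$.

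 Within $\widehat O$, the points moved by $\rho(a)$ lie in $O_I$ and those moved by $\rho(b)$ lie in $O_{I'}$. So the points of $\widehat O$ moved by $\rho(tat\I)$ and $\rho(tbt\I)$ lie in $\rho(t)(O_I)$ and $\rho(t)(O_{I'})$, respectively. An increasing map cannot both send a point of $O_I$ into $O_{I'}$ and send a point of $O_{I'}$ into $O_I$. Thus at least one of
 $$\rho(t)(O_I)\cap O_{I'} \quad\text{and}\quad \rho(t)(O_{I'})\cap O_I$$
 is empty. In the first case $[tat\I,b]$ acts trivially on $\widehat O$, and in the second case $[tbt\I,a]$ does. Either way, $w$ acts trivially on $\widehat O$.

 Finally, let $Y$ be the complement in $[0,1]$ of the union of all the $\widehat O$. This set is $\rho(G_J)$-invariant. Every orbital of $\rho(S_I)$ equals $O_I$ for some $O$, so $a$ acts trivially on $Y$. Hence $w$ acts trivially on $Y$ as well, and $\rho(w)=1$.
\end{proof}

\begin{remark}\label{rmk:sharp}
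 The group $G$ is countable and bi-orderable \cite{guba06order}, so it acts faithfully on $[0,1]$ by increasing homeomorphisms. By a theorem of Deroin, Kleptsyn and Navas \cite{deroin07}, every such action of a countable group is conjugate to one by bi-Lipschitz maps. So Theorem~\ref{thrm:residual} fails for bi-Lipschitz actions.
\end{remark}

\section{Subgroups that are not diagram groups}\label{sec:subgroups}

We now turn to the other two questions. Both answers come from counting the directions in a maximal abelian subgroup along which centralizers become larger.

\subsection{Centralizers}\label{sec:centralizers}

Call a spherical diagram $\Delta$ a \emph{block} if it has at least one cell, it is not a sum of two diagrams, and every stack $\Delta\circ\cdots\circ\Delta$ of one or more copies of it is reduced. A \emph{normal sum} is a sum $\Delta_1+\cdots+\Delta_m$ of spherical diagrams, each of which is either a block or trivial, with no two consecutive summands trivial. In the language of \cite{guba97}, this is an absolutely reduced normal diagram, decomposed into its components.

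\begin{cit}\cite[Section~15, especially Theorem~15.35]{guba97}\label{cit:centralizers}
 Let $\cP$ be a semigroup presentation.
 \begin{enumerate}
  \item For every $g\in D(\cP,u)$ there are a word $v$ and a $(u,v)$-diagram $\Gamma$ such that $\Gamma\I\circ g\circ\Gamma$ is equivalent to a normal sum.
  \item Let $\Delta=\Delta_1+\cdots+\Delta_m$ be a normal sum, where $\Delta_i$ is a $(v_i,v_i)$-diagram. Then the centralizer of $\Delta$ in $D(\cP,v_1\cdots v_m)$ is
  $$C_1+\cdots+C_m\cong C_1\times\cdots\times C_m\text{,}$$
  where $C_i$ is the centralizer of $\Delta_i$ in $D(\cP,v_i)$. If $\Delta_i$ is a block, then $C_i$ is infinite cyclic.
 \end{enumerate}
\end{cit}

\begin{observation}\label{obs:powers}
 Every non-zero power of a block is a block.
\end{observation}

\begin{proof}
 The mirror image of a block is a block, so consider $\Delta^n$ with $n\ge1$. Its powers are reduced. If it were a sum, then the vertex where the two summands meet would lie on every directed path from the leftmost vertex to the rightmost one. In particular it would lie on the top and bottom paths of the first copy of $\Delta$, so $\Delta$ would be a sum.
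\end{proof}

Let $A$ be an abelian subgroup of a group $H$. We call $A$ \emph{self-centralizing} if $C_H(A)=A$. In this case we call $a\in A$ \emph{singular} if $C_H(a)\ne A$.

\begin{proposition}[Singular elements]\label{prop:singular}
 Let $A\cong\Z^k$ be a self-centralizing subgroup of a diagram group $D(\cP,u)$, with $k\ge1$. Then the singular elements of $A$ lie in a union of $k$ subgroups of $A$, each of rank $k-1$.
\end{proposition}

\begin{proof}
 Let $g\in A$, and choose a diagram $\Gamma$ that conjugates $g$ to a normal sum $\Delta_1+\cdots+\Delta_m$. Say there are $j$ blocks. We use $\Gamma$ to identify $D(\cP,u)$ with $D(\cP,v_1\cdots v_m)$. By Citation~\ref{cit:centralizers}, the centralizer of $g$ is $B\times E$, where $B\cong\Z^j$ is the product of the $C_i$ over the blocks, and $E$ is the product of the groups $D(\cP,v_i)$ over the trivial summands. We have $A\le B\times E$. Since $B$ is central in $B\times E$, it centralizes $A$, and so $B\le A$. Thus $j\le k$ and $A=B\times(A\cap E)$.

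 Now choose $g$ and $\Gamma$ so that $j$ is as large as possible. We claim that $A\cap E=1$. Otherwise take $1\ne h\in A\cap E$. The element $gh\in A$ is obtained from $g$ by replacing each trivial summand $\Delta_i$ with some $h_i\in D(\cP,v_i)$, and some $h_i$ is non-trivial. Conjugate each $h_i$ to a normal sum, leaving the blocks of $g$ alone. This conjugates $gh$ to a normal sum with more than $j$ blocks, a contradiction. So $A=B$ and $j=k$. It follows that $E$ centralizes $A$, so $E\le A\cap E=1$.

 We have now written $A$ as a product of $k$ infinite cyclic groups $C_i$. Let $a\in A$ have all $k$ coordinates non-trivial. Each block $\Delta_i$ is a non-trivial element of $C_i$, so some positive power $a^n$ is obtained from $g$ by replacing each block with a non-zero power of itself. By Observation~\ref{obs:powers} this is a normal sum. Its trivial summands are those of $g$, and $E=1$, so Citation~\ref{cit:centralizers} shows that its centralizer is abelian. That centralizer contains $A$, and hence equals $A$. The centralizer of $a$ lies in that of $a^n$, so $a$ is not singular. Therefore every singular element lies in one of the $k$ coordinate subgroups of rank $k-1$.
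\end{proof}

\begin{corollary}[Obstruction]\label{cor:obstruction}
 Let $H$ be a group with a self-centralizing subgroup $A\cong\Z^k$. Suppose that there are $k+1$ non-zero, pairwise non-proportional homomorphisms $\lambda_i\colon A\to\Z$ whose kernels consist of singular elements. Then $H$ is not isomorphic to a diagram group.
\end{corollary}

\begin{proof}
 Suppose it is, and let $B_1,\dots,B_k$ be the subgroups from Proposition~\ref{prop:singular}. Each $\ker\lambda_i$ is free abelian of rank $k-1$ and is covered by the $B_j$. It is not a finite union of subgroups of smaller rank, so it spans the same hyperplane of $A\otimes\Q$ as some $B_j$. But the kernels span $k+1$ different hyperplanes.
\end{proof}

\subsection{The derived subgroup of $G$}\label{sec:derived}

The idea is to take three conjugate copies of $\tau$ side by side. Passing to $[G,G]$ lowers the rank of the group they generate by one, but keeps all three singular directions.

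\begin{theorem}\label{thrm:derived}
 The derived subgroup $[G,G]$ is not isomorphic to a diagram group.
\end{theorem}

\begin{proof}
 Fix $1\ne f\in F$ and let $\sigma=[\tau,f]$. A diagram whose top path is a single edge is not a sum, so by Lemma~\ref{lem:free_product} both $\tau$ and $\sigma$ are blocks. By Citation~\ref{cit:centralizers} and Observation~\ref{obs:powers}, the centralizers in $G$ of their non-zero powers are infinite cyclic. Since $\nu(\tau)=1$, the centralizer of any non-zero power of $\tau$ is $\langle\tau\rangle$. Since $\nu(\sigma)=0$, the homomorphism $\nu$ vanishes on $C_G(\sigma)$.

 Let $T$ be a tree with five leaves $J_1,\dots,J_5$, from left to right, and set
 $$g=T\circ(\sigma+\tau+\tau+\tau^{-2}+\sigma)\circ T\I=\sigma_{J_1}\tau_{J_2}\tau_{J_3}\tau_{J_4}^{-2}\sigma_{J_5}\text{.}$$
 By Citation~\ref{cit:centralizers},
 $$C_G(g)=C_G(\sigma)_{J_1}\times\langle\tau_{J_2}\rangle\times\langle\tau_{J_3}\rangle\times\langle\tau_{J_4}\rangle\times C_G(\sigma)_{J_5}\cong\Z^5\text{.}$$
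 Let $\lambda_1,\dots,\lambda_5$ be the coordinates on this group, with $\lambda_i(\tau_{J_i})=1$ for $i=2,3,4$. The restriction of $\nu$ to $C_G(g)$ is $\lambda_2+\lambda_3+\lambda_4$.

 Set $A=C_G(g)\cap[G,G]$. The intervals $J_2$, $J_3$ and $J_4$ are interior, so by Observation~\ref{obs:local}(3) the group $A$ contains the four independent elements
 $$\sigma_{J_1},\quad \tau_{J_2}\tau_{J_3}\I,\quad \tau_{J_3}\tau_{J_4}\I,\quad \sigma_{J_5}\text{.}$$
 In particular $g\in A$. So $A$ is the centralizer in $[G,G]$ of one of its own elements, and is therefore self-centralizing in $[G,G]$. Also $\nu(A)=0$. Hence $A\cong\Z^4$, and $A$ has finite index in the kernel of $\lambda_2+\lambda_3+\lambda_4$. It follows that the five $\lambda_i$ restrict to non-zero, pairwise non-proportional homomorphisms on $A$.

 If $a\in A$ and $\lambda_i(a)=0$, then $a$ commutes with $S_{J_i}$ by Observation~\ref{obs:local}(2). This is a non-abelian subgroup of $[G,G]$, so $a$ is singular. Corollary~\ref{cor:obstruction} applies with $k=4$.
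\end{proof}

\subsection{A subgroup of $F$}\label{sec:subgroup_of_F}

The same configuration occurs in an analogue of the Stallings--Bieri groups inside $F\times F\times F$. Define homomorphisms $\chi_0,\chi_1\colon F\to\Z$ by $\chi_i(f)=\log_2f'(i)$, and let $\psi=\chi_1-\chi_0$.

\begin{cit}\cite{bieri10}\label{cit:kernel}
 The kernel of $\psi$ is of type $\F_\infty$.
\end{cit}

Indeed, Theorem~A of \cite{bieri10} shows that every character $\alpha\chi_0+\beta\chi_1$ with $\alpha\beta<0$ lies in all the invariants $\Sigma^m(F)$. This applies to both $\psi$ and $-\psi$, and the statement then follows from the Bieri--Renz criterion recalled there.

\begin{theorem}\label{thrm:subgroup}
 Thompson's group $F$ has a subgroup of type $\F_\infty$ that is not isomorphic to a diagram group.
\end{theorem}

\begin{proof}
 The group $F\times F\times F$ embeds in $F$, using the three leaves of a tree. Let
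 $$N=\{(f_1,f_2,f_3)\in F\times F\times F\mid\psi(f_1)+\psi(f_2)+\psi(f_3)=0\}\text{.}$$
 The quotient of $N$ by its normal subgroup $(\ker\psi)^3$ embeds in $\Z^3$. So $N$ is of type $\F_\infty$ by Citation~\ref{cit:kernel}.

 Let $x_0$ be the usual generator of $F$, which has no fixed point in $(0,1)$ and satisfies $\chi_0(x_0)=-1$ and $\chi_1(x_0)=1$. We recall why $C_F(x_0^n)=\langle x_0\rangle$ for $n\ne0$. If $f$ commutes with $x_0^n$ and $\chi_0(f)=0$, then the fixed set of $f$ contains a neighborhood of $0$ and is invariant under $x_0^n$, so $f=1$. Thus $\chi_0$ is injective on $C_F(x_0^n)$, and it already maps $\langle x_0\rangle$ onto $\Z$.

 Since $\psi(x_0)\ne0$, the centralizer in $N$ of $(x_0,x_0,x_0^{-2})$ is
 $$A=\{(x_0^{n_1},x_0^{n_2},x_0^{n_3})\mid n_1+n_2+n_3=0\}\cong\Z^2\text{,}$$
 and this is self-centralizing in $N$. The three exponents $n_i$ are non-zero, pairwise non-proportional homomorphisms on $A$. An element with $n_i=0$ commutes with the copy of $S$ in the $i$th factor. That copy is a non-abelian subgroup of $N$, so the element is singular. Corollary~\ref{cor:obstruction} applies with $k=2$.
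\end{proof}

\begin{remark}\label{rmk:wreath}
 If finite generation is all that is wanted, there is a smaller example. The group $\Z\wr\Z=\Z[s^{\pm1}]\rtimes\langle s\rangle$ embeds in $F$ \cite{guba99}. Let $M$ be the ideal $(2,s-1)$ of $\Z[s^{\pm1}]$, so that $M\rtimes\langle s\rangle$ has index $2$ in $\Z\wr\Z$. Its abelianization is $M/(s-1)M\oplus\Z$, in which the class of $s-1$ has order $2$. The abelianization of a diagram group is free abelian \cite{guba06homology}, so this subgroup is not a diagram group.
\end{remark}

The proof of Theorem~\ref{thrm:residual} relies on the copies of $F$ inside $G$, both for their simple derived subgroups and for their transitivity. We do not know whether this can be avoided.

\begin{question}
 Is every finitely generated diagram group that does not contain $F$ residually $\PL_+([0,1])$?
\end{question}

\begin{thebibliography}{BMRT21}

\bibitem[BGK10]{bieri10}
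R.~Bieri, R.~Geoghegan and D.~H. Kochloukova, \emph{The Sigma invariants of Thompson's group $F$}, Groups Geom. Dyn. \textbf{4} (2010), 263--273.

\bibitem[BS85]{brin85}
M.~G. Brin and C.~C. Squier, \emph{Groups of piecewise linear homeomorphisms of the real line}, Invent. Math. \textbf{79} (1985), 485--498.

\bibitem[BMRT21]{brum21}
J.~Brum, N.~Matte~Bon, C.~Rivas and M.~Triestino, \emph{Locally moving groups and laminar actions on the line}, arXiv:2104.14678.

\bibitem[CFP96]{cannon96}
J.~W. Cannon, W.~J. Floyd and W.~R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. (2) \textbf{42} (1996), 215--256.

\bibitem[DKN07]{deroin07}
B.~Deroin, V.~Kleptsyn and A.~Navas, \emph{Sur la dynamique unidimensionnelle en r\'egularit\'e interm\'ediaire}, Acta Math. \textbf{199} (2007), 199--262.

\bibitem[Far03]{farley03}
D.~S. Farley, \emph{Finiteness and CAT(0) properties of diagram groups}, Topology \textbf{42} (2003), 1065--1082.

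\bibitem[Gen22]{genevois22}
A.~Genevois, \emph{An introduction to diagram groups}, arXiv:2211.12068.

\bibitem[GS97]{guba97}
V.~S. Guba and M.~V. Sapir, \emph{Diagram groups}, Mem. Amer. Math. Soc. \textbf{130} (1997), no.~620.

\bibitem[GS99]{guba99}
V.~S. Guba and M.~V. Sapir, \emph{On subgroups of R.~Thompson's group $F$ and other diagram groups}, Mat. Sb. \textbf{190} (1999), no.~8, 3--60; arXiv:math/0005114.

\bibitem[GS06a]{guba06homology}
V.~S. Guba and M.~V. Sapir, \emph{Diagram groups and directed 2-complexes: homotopy and homology}, J. Pure Appl. Algebra \textbf{205} (2006), 1--47.

\bibitem[GS06b]{guba06order}
V.~S. Guba and M.~V. Sapir, \emph{Diagram groups are totally orderable}, J. Pure Appl. Algebra \textbf{205} (2006), 48--73.

\bibitem[Kil97]{kilibarda97}
V.~Kilibarda, \emph{On the algebra of semigroup diagrams}, Internat. J. Algebra Comput. \textbf{7} (1997), 313--338.

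\bibitem[KKR21]{kim21}
S.-h. Kim, T.~Koberda and C.~Rivas, \emph{Direct products, overlapping actions, and critical regularity}, J. Mod. Dyn. \textbf{17} (2021), 285--304.

\bibitem[Nav11]{navas11}
A.~Navas, \emph{Groups of circle diffeomorphisms}, Chicago Lectures in Mathematics, University of Chicago Press, 2011.

\bibitem[Thu74]{thurston74}
W.~P. Thurston, \emph{A generalization of the Reeb stability theorem}, Topology \textbf{13} (1974), 347--352.

\bibitem[Zar10]{zarzycki10}
R.~Zarzycki, \emph{Limits of Thompson's group $F$}, in Combinatorial and geometric group theory, Trends Math., Birkh\"auser, 2010, 307--315.

\end{thebibliography}

\end{document}
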